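# Foliations by caustics near a convex arc: a short proof via Euler's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glutsyuk proved that every smooth strictly convex open arc has a one-sided neighbourhood carrying an infinite-dimensional family of smooth foliations by billiard caustics, with pairwise distinct germs at every boundary point. We give a short self-contained proof, including the versions for immersed and closed curves. It uses no formal power series, no Borel lemma and no symplectic geometry. Its one estimate is a discrete Gronwall inequality.

## 1. Introduction

Smooth means $C^\infty$. Let $I$ be an open interval, identified with the *axis* $I\times\{0\}\subset\mathbb R^2$. Let $\gamma:I\to\mathbb R^2$ be a smooth immersion that is *strictly convex*: as in [G], its curvature never vanishes. A *collar* of $\gamma$ is a smooth immersion $\Psi$ of a neighbourhood of $I$ in $I\times[0,\infty)$ into the plane that extends $\gamma$ and points to its convex side.

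We consider simply connected domains
$$U=\{(x,y):x\in I,\ 0<y<w(x)\},\qquad w>0\text{ continuous},$$
on which $\Psi$ is defined. A smooth function $h$ on $U\cup I$ with $h|_I=0$ and $\partial_yh>0$ defines a smooth foliation of $U\cup I$, with $I$ as a leaf. For $p\in U\cup I$, let $\ell(p)$ be the tangent line at $\Psi(p)$ to the image of the leaf through $p$. Put
$$\mathcal H=\{(s,p_1,p_2)\in I\times(U\cup I)^2:\ h(p_1)=h(p_2),\ \ \gamma(s)\in\ell(p_1)\cap\ell(p_2)\}.$$
Let $\mathcal H_0$ be the path component of $\mathcal H$ containing the triples $(s,s,s)$. The foliation is a *foliation by caustics* if, for every $(s,p_1,p_2)\in\mathcal H_0$ with $p_1\ne p_2$, the lines $\ell(p_1)$ and $\ell(p_2)$ are symmetric about the tangent to $\gamma$ at $s$. This is the definition in [G, §1.1], except that our $\mathcal H$ is slightly larger, which only strengthens the requirement.

**Theorem 1.** *For every strictly convex $\gamma$ and every collar $\Psi$ there is a domain $U$ as above, and a family of smooth foliations $\mathcal F^\alpha$ of $U\cup I$ by strictly convex caustics, with $I$ as a leaf. The family is indexed by all smooth $\alpha:\mathbb R\to[-1,1]$ with $|\alpha'|\le1$, and has the following properties.*

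*(a) If $\alpha$ depends smoothly on finitely many parameters, so does $\mathcal F^\alpha$.*

*(b) If $\mathcal F^\alpha$ and $\mathcal F^{\tilde\alpha}$ have the same germ at some point of $I$, then $\alpha=\tilde\alpha$ on some interval $[0,c]$ with $c>0$.*

*(c) If $\gamma$ is embedded, then $\Psi$ embeds $U\cup I$, so these are foliations in the plane. If moreover $\gamma$ bounds a convex domain, then at most two tangent lines to a given leaf pass through a given point of $\gamma$. Whenever there are two, they are symmetric about the tangent to $\gamma$.*

Take $\alpha(\lambda)=\sum_k c_k\sin k\lambda$, a finite sum with $\sum_k k|c_k|<1$. These functions are analytic, so by (b) the corresponding foliations have pairwise distinct germs at every boundary point. By (a) they include smooth families with any finite number of parameters, all on the same $U$.

Thus Theorem 1 contains both parts of Glutsyuk's main theorem [G, Theorem 1.8] and its immersed version [G, Theorem 1.11]. The version for closed curves [G, Theorem 1.12] is the case where $I=\mathbb R$ and $\Psi$ is the universal covering of an annulus.

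### Previous results

For a closed curve, Lazutkin [L] constructed a Cantor family of closed caustics. Marvizi and Melrose [MM] constructed a function that is invariant up to an error flat at the boundary. Melrose [M] proved that a foliation by caustics exists near each point of $\gamma$. The local normal form for a pair of involutions also goes back to him; see [H, Appendix C.4].

Existence along the whole arc, and non-uniqueness, are due to Glutsyuk [G]. I know of no other proof. His proof has five stages:

1. Construct the Marvizi–Melrose formal integral, realise it by a smooth function and normalise it symplectically.
2. Correct it on a fundamental sector and extend it along orbits.
3. Prove that the correction is flat, by estimating long products of matrices acting on jet spaces.
4. Repeat the construction for a second coordinate.
5. Pass to caustics by projective duality, using nested exhaustions by flow boxes to obtain one domain for the whole family.

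### What is new

The contribution of this paper is the proof.

- After a rescaling, the conjugacy equation for the billiard map is exactly Euler's scheme for an ordinary differential equation. For that scheme, smoothness in the step size propagates along solutions (Lemma 2). Hence a normal form near one boundary point extends along the whole boundary.
- The same lemma gives local existence. We splice the system to the linear model and propagate the normal form from the model. Together, these two observations replace stages 1–4.
- A single one-parameter family of foliations generates all the $\mathcal F^\alpha$ on a common domain, by letting the parameter vary from leaf to leaf. With the classical formula for an envelope, this replaces stage 5.

Several ideas are borrowed. The description of billiards by two involutions is Melrose's. Extension along orbits and flat periodic perturbations are used in [G]. Lemma 2 imitates Gronwall's proof of smooth dependence on parameters, and is related to the classical error expansions for one-step methods [Gr]. No result from these works is assumed.

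### Conventions

Maps defined near an axis are treated as germs along it. Besides basic facts on ordinary differential equations, we use two facts from calculus.

The first is the inverse (and implicit) function theorem along a submanifold. A smooth map that embeds a submanifold, and has invertible differential at its points, is a diffeomorphism from a neighbourhood of it onto an open set.

The second is Whitney's lemma on even functions [W]. If $f(x,r)$ is smooth and even in $r$, then $f(x,\sqrt q)$ is smooth for $q\ge0$; here $x$ may be a vector. Indeed, $\partial_q$ acts by
$$f\mapsto \frac{\partial_rf}{2r}=\frac12\int_0^1(\partial_r^2f)(x,ur)\,du,$$
and the result is again smooth and even.

## 2. Smoothness propagates in Euler's scheme

**Lemma 2.** *Let $\Omega\subset\mathbb R^d$ be open, and let $G(Z,\varepsilon)$ be a smooth $\mathbb R^d$-valued map defined near $\Omega\times\{0\}$. Let $z:J\to\Omega$ solve $\dot z=G(z,0)$ on an open interval $J$. Suppose that*
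$$Z(t+\varepsilon,\varepsilon)=Z(t,\varepsilon)+\varepsilon\,G(Z(t,\varepsilon),\varepsilon),\qquad Z(t,0)=z(t),\tag{1}$$
*has a smooth solution near one point $(t_0,0)$, where $t_0\in J$. Then this germ extends to a smooth solution near $J\times\{0\}$. The extension is unique as a germ along $J\times\{0\}$.*

*Proof.* Let $K\subset J$ be a compact interval with $t_0$ in its interior. For small $|\varepsilon|$, the map $T_\varepsilon=\mathrm{id}+\varepsilon G(\cdot,\varepsilon)$ is injective on a fixed compact neighbourhood of $z(K)$. So (1), read forwards and backwards, determines a smooth solution near $K\times\{0\}$ from its germ at $(t_0,0)$. This proves uniqueness. It also shows that extensions over an exhaustion of $J$ glue, so it suffices to extend over $K$.

Multiply $G$ by a cutoff equal to $1$ near $z(K)\times\{0\}$. For small $|\varepsilon|$ this does not affect continuous solutions of (1) over $K$. We may therefore assume that $G$ has compact support, with $\|\partial_ZG\|\le M$ for some $M>0$.

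Choose a compact interval $K_0\subset K$ around $t_0$ and a positive $\varepsilon_0<\min(|K_0|,1/(2M))$ such that the given solution is smooth on $K_0\times[-\varepsilon_0,\varepsilon_0]$. For $|\varepsilon|<\varepsilon_0$, the map $T_\varepsilon$ is a diffeomorphism of $\mathbb R^d$. The formula
$$Z(t+k\varepsilon,\varepsilon)=T_\varepsilon^k\,Z(t,\varepsilon),\qquad t\in K_0,\ k\in\mathbb Z,$$
extends $Z$ to a smooth solution of the difference equation on the two rectangles $\Pi_\pm=K\times\{0<\pm\varepsilon<\varepsilon_0\}$. Every point of $K$ is reached from $K_0$ in at most $|K|/|\varepsilon|$ steps. Each step moves $Z$ by at most $|\varepsilon|\sup|G|$, so $Z$ is bounded.

*All derivatives are bounded on $\Pi_\pm$.* For $t,t+\varepsilon\in K$, write the equation as
$$\int_0^1(\partial_tZ)(t+u\varepsilon,\varepsilon)\,du=G(Z(t,\varepsilon),\varepsilon).\tag{2}$$
Put $Z_{i,j}=\partial_t^i\partial_\varepsilon^jZ$. We use induction on $j$ and, for fixed $j$, on $i$. Applying $\partial_t^i\partial_\varepsilon^j$ to the left side of (2) gives
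$$\frac{Z_{i,j}(t+\varepsilon,\varepsilon)-Z_{i,j}(t,\varepsilon)}{\varepsilon}+\sum_{k=1}^j\binom jk\int_0^1u^k\,Z_{i+k+1,\,j-k}(t+u\varepsilon,\varepsilon)\,du.$$
Every derivative in the sum has second index less than $j$, so it comes earlier in the induction. For $(i,j)\ne(0,0)$, the right side of (2) gives $\partial_ZG\cdot Z_{i,j}$ plus a polynomial in earlier derivatives, whose coefficients are derivatives of $G$ at $(Z,\varepsilon)$. Hence
$$\frac{Z_{i,j}(t+\varepsilon,\varepsilon)-Z_{i,j}(t,\varepsilon)}{\varepsilon}=\partial_ZG(Z,\varepsilon)\,Z_{i,j}(t,\varepsilon)+R_{i,j}(t,\varepsilon),\tag{3}$$
where $R_{i,j}$ involves only earlier derivatives, evaluated in the same rectangle. By induction, $|R_{i,j}|\le C$ for some $C>0$.

Fix $\varepsilon$ and put $\varphi(t)=M|Z_{i,j}(t,\varepsilon)|+C$. By (3),
$$|\varphi(t+\varepsilon)-\varphi(t)|\le M|\varepsilon|\,\varphi(t).$$
Since $M|\varepsilon|\le\frac12$, one step in either direction multiplies $\varphi$ by at most $\exp(2M|\varepsilon|)$. Therefore
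$$\sup_K\varphi\le \exp(2M|K|)\,\sup_{K_0}\varphi.$$
The right side is bounded uniformly in $\varepsilon$, by the choice of $K_0$. This completes the induction.

*The two sides match.* Since all its derivatives are bounded, $Z$ extends smoothly to the closure of each rectangle. Let $Z^\pm_{i,j}(t)$ be the limits of $Z_{i,j}$ as $\varepsilon\to0^\pm$. By (2), both $Z^\pm_{0,0}$ solve $\dot z=G(z,0)$. They equal $z$ on $K_0$, and hence on $K$.

Suppose the two limits agree for all derivatives earlier than $Z_{i,j}$. Letting $\varepsilon\to0^\pm$ in (3) shows that $Z^+_{i,j}$ and $Z^-_{i,j}$ solve the same inhomogeneous linear differential equation. They agree on $K_0$, and hence on $K$. By induction all derivatives match, so $Z$ is smooth across $\varepsilon=0$. ∎

## 3. Two involutions

Let $\sigma(x,r)=(x,-r)$. A *twist involution* is a smooth involution $\beta$ of a neighbourhood of the axis $I$ that fixes $I$ pointwise, and whose first component $\Phi$ satisfies $\partial_r\Phi>0$ on $I$.

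**Proposition 3.** *For every twist involution $\beta$ there are smooth coordinates $(t,\varepsilon)$ near the whole axis $I$, with $r/\varepsilon$ smooth and positive, in which*
$$\sigma(t,\varepsilon)=(t,-\varepsilon),\qquad \beta(t,\varepsilon)=(t+\varepsilon,-\varepsilon).$$

We call such coordinates *normal*.

*Proof.* **Step 1. If normal coordinates exist near one point of $I$, they exist near all of $I$.**

On the axis, $d\beta=\left(\begin{smallmatrix}1&\partial_r\Phi\\0&c\end{smallmatrix}\right)$, and $(d\beta)^2=\mathrm{id}$ forces $c=-1$. Hence $F=\sigma\beta$ has the form
$$F(x,r)=\big(x+rA(x,r),\ r+r^2B(x,r)\big),$$
with $A,B$ smooth and $A(x,0)>0$. Put $S(t,\varepsilon)=(t+\varepsilon,\varepsilon)$. A change of coordinates
$$P(t,\varepsilon)=\big(x(t,\varepsilon),\ \varepsilon v(t,\varepsilon)\big),\qquad v>0,$$
is normal exactly when $PS=FP$ and $P\sigma=\sigma P$. The equation $PS=FP$ is the difference equation in (1) for $Z=(x,v)$, with
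$$G(x,v,\varepsilon)=\big(vA(x,\varepsilon v),\ v^2B(x,\varepsilon v)\big),\qquad\Omega=I\times(0,\infty).$$

By (2), the given local $Z(t,0)$ solves $\dot z=G(z,0)$. Extend it to the maximal solution $z:J\to\Omega$. Along this solution,
$$\dot x=vA(x,0)>0,\qquad \frac{dv}{dx}=\frac{B(x,0)}{A(x,0)}\,v.$$
The second equation is linear. So the orbit is the graph of a positive function on all of $I$, and $t\mapsto x(t)$ is a diffeomorphism $J\to I$.

Lemma 2 now extends $P$ along $J$, with $PS=FP$. Its Jacobian on the axis is $\dot xv>0$, so $P$ is a diffeomorphism from a neighbourhood of $J$ onto a neighbourhood of $I$.

Finally, $\sigma F\sigma=F^{-1}$ and $\sigma S\sigma=S^{-1}$. Hence $\sigma P\sigma$, which corresponds to $Z(t,-\varepsilon)$, solves the same equation as $P$. The two agree near the initial point, so $\sigma P\sigma=P$ by uniqueness in Lemma 2.

**Step 2. Normal coordinates exist near some point of $I$.**

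Let $\Phi$ be any smooth function with $\Phi(x,0)=x$ and $\partial_r\Phi(x,0)>0$. Then $(x,\Phi)$ is a coordinate system near $I$, and exchanging its two coordinates is a twist involution with first component $\Phi$. Every twist involution arises in this way, because $x\circ\beta=\Phi$ implies $\Phi\circ\beta=x$.

Let $\Phi$ correspond to our $\beta$. Choose distinct $x_0,x_1\in I$ and a smooth $\chi:I\to[0,1]$ equal to $0$ near $x_0$ and to $1$ near $x_1$. The function
$$\tilde\Phi(x,r)=\chi(x)\,\Phi(x,r)+(1-\chi(x))\,(x+r)$$
defines a twist involution $\tilde\beta$. Near $(x_0,0)$ it is $(x,r)\mapsto(x+r,-r)$, so $(x,r)$ are already normal coordinates there. By Step 1, $\tilde\beta$ has normal coordinates near all of $I$. Near $(x_1,0)$ we have $\tilde\beta=\beta$, so $\beta$ has normal coordinates near that point.

Applying Step 1 once more, now to $\beta$, proves the proposition. ∎

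In billiard terms, Step 2 corresponds to joining a piece of $\gamma$ to a circular arc and transporting the concentric caustics from the circle to that piece.

## 4. Proof of Theorem 1

### 4.1. The billiard as a pair of involutions

Parametrise $\gamma$ by the angle $\theta$ of its tangent, reversing the orientation if necessary. Then $\gamma'=\rho\,e$, where
$$\rho(\theta)>0,\qquad e(\theta)=(\cos\theta,\sin\theta),\qquad n(\theta)=(-\sin\theta,\cos\theta).$$
The normal $n$ points to the convex side. Let $L(\theta,q)$ be the line through $\gamma(\theta)+q\,n(\theta)$ with direction $e(\theta)$. It contains $\gamma(s)$ exactly when $q=Q(s,\theta)$, where
$$Q(s,\theta)=\int_\theta^s\rho(u)\sin(u-\theta)\,du=(s-\theta)^2\,m(s,\theta).$$
Here $m$ is smooth and $m(\theta,\theta)=\rho(\theta)/2>0$.

Regard a pair $(s,\theta)$ near the diagonal of $I^2$ as the point $\gamma(s)$ together with the line through it of direction $e(\theta)$. Put $r=(s-\theta)\sqrt m$. Then $(\theta,r)$ are coordinates near the diagonal, which becomes the axis, and the line is $L(\theta,r^2)$. There are two involutions:

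- $\sigma(\theta,r)=(\theta,-r)$ keeps the line and moves the point to the other end of the chord.
- $\beta:(s,\theta)\mapsto(s,2s-\theta)$ keeps the point and reflects the line in the tangent to $\gamma$.

In the coordinates $(\theta,r)$, the first component of $\beta$ is $\Phi=2s-\theta$, and $\partial_r\Phi=2/\sqrt m>0$ on the axis. So $\beta$ is a twist involution. Let $(t,\varepsilon)$ be normal coordinates for it.

### 4.2. A one-parameter family of first integrals

For $a\in\mathbb R$ put
$$H_a=\varepsilon^2+a\exp(-1/\varepsilon^2)\cos(2\pi t/\varepsilon),$$
with $H_a=0$ on the axis. This function is smooth in $(a,t,\varepsilon)$, is invariant under $\sigma$ and $\beta$, and vanishes to exactly second order on the axis.

By $\sigma$-invariance and Whitney's lemma, $H_a=f_a(\theta,r^2)$. Here $f_a(\theta,q)$ is smooth in $(a,\theta,q)$ for small $q\ge0$, with
$$f_a(\theta,0)=0,\qquad\partial_qf_a(\theta,0)>0.$$

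By $\beta$-invariance, for fixed $s$ the function $H_a$ is even in $\delta=\theta-s$. Choose a neighbourhood $N=\{|\theta-s|<d(s)\}$ of the diagonal, with $d>0$ continuous, on which all the above holds and $\partial_\delta^2H_a>0$ for all $|a|\le1$. An even strictly convex function takes the same value at two distinct points only if they are opposite. Thus, for $|a|\le1$ and distinct $(s,\theta_1),(s,\theta_2)\in N$,
$$H_a(s,\theta_1)=H_a(s,\theta_2)\quad\Longleftrightarrow\quad\theta_1+\theta_2=2s.\tag{4}$$

### 4.3. Envelopes

Near the axis, the level curves of $f_a$ are graphs $q=q(\theta)$. Write $q',q''$ for the derivatives of the graph through $(\theta,q)$. They are smooth functions of $(a,\theta,q)$ that vanish at $q=0$. Define
$$E_a(\theta,q)=\gamma(\theta)+q\,n(\theta)-q'\,e(\theta)\ \in\ L(\theta,q).$$
Since $e'=n$ and $n'=-e$, along a level curve we have
$$\frac{d}{d\theta}E_a=(\rho-q-q'')\,e(\theta).$$
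Near the axis $\rho-q-q''>0$. There, $E_a$ maps each level curve to a strictly convex curve whose tangent line at $E_a(\theta,q)$ is $L(\theta,q)$.

On the axis, $E_a=\gamma$ and $\langle\partial_qE_a,n\rangle=1$, so $E_a$ is a collar of $\gamma$. By the implicit function theorem, there is a unique smooth germ $\Lambda_a$ along $I$ with
$$E_a\circ\Lambda_a=\Psi,\qquad\Lambda_a|_I=\mathrm{id}.$$
The map $(a,p)\mapsto(a,\Lambda_a(p))$ is a diffeomorphism between one-sided neighbourhoods of $\mathbb R\times I$. Put
$$h_a=f_a\circ\Lambda_a.$$
Then $h_a=0$ and $\partial_yh_a>0$ on $I$. The $\Psi$-image of the level curve of $h_a$ through $p$ is strictly convex, with tangent line $L(\Lambda_a(p))$ at $\Psi(p)$.

### 4.4. The domain and the family

Choose $U$ so thin that the following hold on $U\cup I$ for all $|a|\le1$:

1. $\Lambda_a$ is an embedding, and $\partial_qf_a>0$ and $\rho-q-q''>0$ on its image.
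2. For every $(\theta,q)$ in this image, both points with coordinates $(\theta,r)=(\theta,\pm\sqrt q)$ lie in $N$.
3. $\partial_yh_a>0$ and $|\partial_ah_a|\le\frac12$.

Each condition holds on a neighbourhood of $[-1,1]\times I$; for the last, note that $\partial_ah_a=0$ on $I$. Since $[-1,1]$ is compact, one $U$ serves for all $a$. If $\gamma$ is embedded, we also take $U$ so thin that $\Psi$ embeds $U\cup I$.

Let $\alpha$ be as in the theorem and let $p\in U\cup I$. By condition 3, the map $\lambda\mapsto h_{\alpha(\lambda)}(p)$ is a contraction of $\mathbb R$. Let $h^\alpha(p)$ be its fixed point. By the implicit function theorem, $h^\alpha$ is smooth in $p$ and in any parameters on which $\alpha$ depends smoothly. It vanishes on $I$, and
$$\partial_yh^\alpha=\frac{\partial_yh_a}{1-\alpha'(h^\alpha)\,\partial_ah_a}>0,\qquad a=\alpha(h^\alpha).$$
Let $\mathcal F^\alpha$ be the foliation defined by $h^\alpha$. Then (a) holds. By construction,
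$$\{h^\alpha=\lambda\}=\{h_{\alpha(\lambda)}=\lambda\}.\tag{5}$$
So each leaf is one of the curves of §4.3. In particular it is strictly convex, and
$$\ell(p)=L(\theta(p),q(p)),\quad\text{where}\quad(\theta(p),q(p))=\Lambda_{a(p)}(p),\quad a(p)=\alpha(h^\alpha(p)).$$

### 4.5. The leaves are caustics

Consider the *incident* pairs $(s,p)$, those with $\gamma(s)\in\ell(p)$. Equivalently, $Q(s,\theta(p))=q(p)$. Call such a pair *short* if $(s,\theta(p))\in N$. This is an open condition on incident pairs.

It is also closed. By condition 2 it is equivalent to $s\in\{s_+(p),s_-(p)\}$, where $s_\pm(p)$ is the $s$-coordinate of the point $(\theta,r)=(\theta(p),\pm\sqrt{q(p)})$, and the functions $s_\pm$ are continuous. The pairs $(s,s)$ are short. Hence both $(s,p_1)$ and $(s,p_2)$ are short for every $(s,p_1,p_2)\in\mathcal H_0$.

Now take any two short pairs $(s,p_1),(s,p_2)$ with $p_1\ne p_2$ and $h^\alpha(p_1)=h^\alpha(p_2)=\lambda$. Put $a=\alpha(\lambda)$ and $\theta_i=\theta(p_i)$. Since $\Lambda_a(p_i)=(\theta_i,Q(s,\theta_i))$ and $\Lambda_a$ is injective, $\theta_1\ne\theta_2$. Moreover,
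$$H_a(s,\theta_i)=f_a(\Lambda_a(p_i))=h_a(p_i)=\lambda.$$
By (4), $\theta_1+\theta_2=2s$. This says that $\ell(p_1)$ and $\ell(p_2)$ are symmetric about the tangent at $\gamma(s)$. So $\mathcal F^\alpha$ is a foliation by caustics.

Suppose $\gamma$ is embedded and bounds a convex domain. Then a line meets $\gamma$ in at most two points, and a tangent line meets it in one. So $\ell(p)$ meets $\gamma$ only at $\gamma(s_\pm(p))$, and every incident pair is short. Therefore any two distinct tangents from $\gamma(s)$ to a leaf satisfy $\theta_1\ne\theta_2$ and $\theta_1+\theta_2=2s$. They are symmetric, and there cannot be a third. This proves (c).

### 4.6. The germs are distinct

Suppose $\mathcal F^\alpha$ and $\mathcal F^{\tilde\alpha}$ agree near $(x_0,0)$. Take $p=(x_0,y)$ with $y>0$ small, and put
$$a=\alpha(h^\alpha(p)),\qquad b=\tilde\alpha(h^{\tilde\alpha}(p)).$$
By (5), both $h_a$ and $h_b$ are constant on a small arc through $p$. Along this arc, $\Lambda_a$ and $\Lambda_b$ describe the same tangent lines. Their angles therefore agree modulo $\pi$, and both are close to $x_0$. Hence $\Lambda_a=\Lambda_b$ on the arc. Lifting its image by $r=\sqrt q$ gives a nonconstant arc in $\{\varepsilon>0\}$ on which both $H_a$ and $H_b$ are constant.

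If $a\ne b$, the formula for $H_a$ shows that $\varepsilon$ and $\cos(2\pi t/\varepsilon)$ are constant on this arc. Then $t$ is constant too, which is impossible because $(t,\varepsilon)$ are coordinates. So $a=b$.

It follows that $h^\alpha(p)=h_a(p)=h^{\tilde\alpha}(p)$, and this common value $\lambda$ satisfies $\alpha(\lambda)=\tilde\alpha(\lambda)$. As $y$ varies, $\lambda$ takes all small positive values. This proves (b) and completes the proof of Theorem 1. ∎

**Remark.** The argument also gives Glutsyuk's generalisation to "$C^\infty$-lifted strongly billiard-like maps" [G, Theorem 1.23]. By definition, such a map in the variables $(x,y)$, $y\ge0$, becomes $\sigma\beta$ under the substitution $y=r^2$, for some twist involution $\beta$. The functions $f_a(x,y)$ of §4.2 are then smooth first integrals. The arguments of §4.4 and §4.6, with $h_a=f_a$ and $\Lambda_a=\mathrm{id}$, give an infinite-dimensional family of foliations by invariant curves on one domain, with distinct boundary germs. The area preservation assumed in that theorem is not needed.
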